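\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\title{Gaining a factor of $\sqrt K$ on the Kahn--Kalai bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}

\newcommand{\BBE}{\mathbb{E}}
\newcommand{\BFP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ALG}{{\bf Build}}
\newcommand{\whp}{\textit{whp}}

\begin{document}
\maketitle

\begin{abstract}
Consider the process in which $K$ random elements of an $N$-element set are offered in each round, and we keep one of them, aiming to build a member of a given increasing family. Without choice, $O(q_fN\log\ell)$ rounds always suffice, where $q_f$ is the fractional expectation threshold of the family and $\ell$ bounds the size of its minimal members. For Hamilton cycles it is known that $K$ choices divide this time by $K$ until the logarithm is gone. We ask how much can be gained for an arbitrary family, and prove that the answer is $\sqrt K$. For all $K\le(\log\ell/\log\log\ell)^2$, every increasing family can be reached on-line within $O(q_fN\log\ell/\sqrt K)$ rounds, and there is a monotone graph property for which no on-line algorithm does better. In the corresponding range we also determine the worst-case trade-off between the number of elements seen and the number kept: their product has order $(q_fN\log\ell)^2$.
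\end{abstract}

\section{Introduction}

In the \emph{random graph process} of Erd\H{o}s and R\'enyi \cite{ER}, the edges of the complete graph $K_n$ arrive one at a time in a uniformly random order. Many spanning structures appear in this process a logarithmic factor later than a first moment calculation suggests. For example, a Hamilton cycle appears only after $(1/2+o(1))n\log n$ steps, because the process has to wait for its last vertex of degree one \cite{Bol}.

A long line of work shows that an on-line algorithm with a little freedom can avoid much of this wait. Lee, Sudakov and Vilenchik \cite{LSV} proved that if each edge may be oriented on arrival, then a directed Hamilton cycle can be obtained as soon as the minimum degree is two, which is twice as fast as with random orientations. Analogous results for on-line colourings were proved in \cite{BFKLS,AB}. In the \emph{Achlioptas process}, first studied in \cite{BF}, each round offers $K$ random edges and one of them is kept. Krivelevich, Lubetzky and Sudakov \cite{KLS} showed that a Hamilton cycle can then be built in $\Theta(n+n\log n/K)$ rounds, and Anastos \cite{Ana} found the leading constant for all $K$. In the \emph{budget process} of Frieze, Krivelevich and Michaeli \cite{FKM}, edges are offered one by one, and only a limited number of them may be bought. There $O(n)$ purchases suffice to get a Hamilton cycle at the hitting time.

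For the process without choice, the logarithmic delay is now understood in full generality. Let $X$ be a set of $N$ elements, and let $\cF\subseteq 2^X$ be an increasing family, other than $\emptyset$ and $2^X$, whose minimal members have size at most $\ell$. The \emph{fractional expectation threshold} $q_f=q_f(\cF)$ is the largest $p$ for which there is a function $g\colon 2^X\to[0,\infty)$ with
\begin{equation}\label{eq:qf}
\sum_{I\subseteq S}g(I)\ge 1\quad\text{for all }S\in\cF,\qquad\text{and}\qquad\sum_{I\subseteq X}g(I)p^{|I|}\le\frac12 .
\end{equation}
It is the first moment lower bound on the threshold of $\cF$. Building on \cite{ALWZ}, Frankston, Kahn, Narayanan and Park \cite{FKNP} proved that $O(q_fN\log\ell)$ random elements are likely to contain a member of $\cF$. This is Talagrand's fractional version \cite{Tal} of the conjecture of Kahn and Kalai \cite{KK}. The original conjecture was then proved by Park and Pham \cite{PP}.

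\subsection{Our Contribution}

The results on Hamilton cycles suggest a general principle: the logarithm in the Kahn--Kalai bound is the price of waiting for a few missing elements, and choice allows one to concentrate on those elements. For Hamiltonicity we have $q_fN=\Theta(n)$, so the natural guess is that $O(q_fN(1+\log\ell/K))$ rounds of the Achlioptas process suffice for every increasing family. We show that choice does always improve on the Kahn--Kalai bound, but that this guess is wrong. The gain that can be guaranteed is $\sqrt K$.

In our version of the Achlioptas process the $K$ offered elements are independent and uniform in $X$. An event holds \whp{} if its probability tends to one as $\ell\to\infty$, uniformly in all other parameters. Here $\ell$ may be any upper bound on the size of the minimal members. For graph properties we have $N=\binom n2$ and may take $\ell=n^2$. Throughout, $C$ and $c$ are positive absolute constants.

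\begin{THM}\label{thm:upper}
For every increasing family $\cF$ and every $K\ge1$, there is an on-line algorithm for the Achlioptas process which \whp{} builds a member of $\cF$ within
\[ Cq_fN\left(\frac{\log\ell}{\sqrt K}+\log\log\ell\right) \]
rounds.
\end{THM}

The first term dominates for $K\le(\log\ell/\log\log\ell)^2$. In this whole range the bound is best possible, even for graph properties.

\begin{THM}\label{thm:lower}
For every $K\le(\log n/\log\log n)^2$ there is a monotone property $\cP$ of $n$-vertex graphs which every on-line algorithm \whp{} fails to reach within $c\,q_f(\cP)N\log n/\sqrt K$ rounds of the Achlioptas process.
\end{THM}

Behind both theorems is a trade-off in the budget process. A \emph{$(t,b)$-strategy} is an on-line algorithm which is offered $t$ random elements one by one, decides immediately and irrevocably whether to buy each of them, and buys at most $b$.

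\begin{THM}\label{thm:budget}
\begin{enumerate}[(i)]
\item If $\log\log\ell\le D\le\log\ell$, then for every increasing family $\cF$ there is a $(t,b)$-strategy which \whp{} builds a member of $\cF$, where
\[ b=CD\,q_fN\qquad\text{and}\qquad t=C\,q_fN\,\frac{\log^2\ell}{D}. \]
\item If $\log\log n\le D\le(\log n)/250$, then there is a monotone property $\cP$ of $n$-vertex graphs for which every $(t,b)$-strategy \whp{} fails, where
\[ b=D\,q_f(\cP)N\qquad\text{and}\qquad t=c\,q_f(\cP)N\,\frac{\log^2n}{D}. \]
\end{enumerate}
\end{THM}

Thus the Kahn--Kalai bound is the point $t=b$ on the curve $tb=\Theta\big((q_fN\log\ell)^2\big)$. One can always move along this curve, down to a budget of order $q_fN\log\log\ell$, and in general one cannot get below it. A recent preprint \cite{OAI} shows that $q_f$ is within a constant factor of the expectation threshold of Kahn and Kalai, so the theorems can be restated in terms of the latter. We do not use this result.

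Earlier work on accelerating a monotone property mostly treats particular structures. Besides the papers mentioned above, there are results on fixed subgraphs \cite{KS,FKM} and on graph factors and powers of Hamilton cycles \cite{EGNS}. Two general results are close in spirit to ours. Fraiman, Lichev and Mitsche \cite{FLM} gave sufficient conditions under which a fixed number $K$ of choices does, or does not, accelerate a monotone Boolean function by a factor $(1+o(1))K$. MacRury and Surya \cite{MS} gave a sufficient condition for the existence of a sharp threshold in adaptive processes. Neither relates the building time to the expectation threshold.

\subsection{Preliminaries}

Until Section \ref{sec:original} all offers are independent and uniform in $X$, so an element may be offered more than once. In that section we show that Theorem \ref{thm:budget} also holds when the elements arrive in random order without repetition.

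A random subset $S$ of $X$ is \emph{$q$-spread} if $\BFP(I\subseteq S)\le q^{|I|}$ for all $I\subseteq X$. If $S$ is $q$-spread, then so is any random set which is always contained in $S$. We use the following consequence of linear programming duality, observed by Talagrand \cite{Tal} and stated in \cite[Section 1]{FKNP}.

\begin{PROP}\label{prop:duality}
There is a $(2q_f)$-spread random set which always belongs to $\cF$.
\end{PROP}

Conversely, if a $q$-spread random set $S$ always belongs to $\cF$, then $q_f\le q$. Indeed, \eqref{eq:qf} with $p\ge q$ would give $1\le\BBE\sum_{I\subseteq S}g(I)\le1/2$.

We also use Chernoff's inequality. If $Z$ is binomial or Poisson, then $\BFP(Z\ge2\mu)\le e^{-\mu/3}$ for every $\mu\ge\BBE Z$, and $\BFP(Z\le\BBE Z/2)\le e^{-\BBE Z/8}$.

\subsection{Organization of the Paper}

Section \ref{sec:rule} describes the algorithm \ALG{} which proves Theorem \ref{thm:budget}(i), and Section \ref{sec:outline} outlines its analysis. The two parts of the analysis are in Sections \ref{sec:positions} and \ref{sec:recycle}, and the latter ends with the proof of Theorem \ref{thm:upper}. In Section \ref{sec:lower} we prove Theorems \ref{thm:lower} and \ref{thm:budget}(ii). Section \ref{sec:original} deals with the process without repetitions.

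\medskip

\noindent\textbf{Notation.} We write $X_p$ for the random subset of $X$ containing each element independently with probability $p$. The \emph{support} of a random set is the family of values that it takes with positive probability. Logarithms are natural. We assume that $\ell$ and $n$ are sufficiently large, and we do not optimize constants.

\section{The Buying Rule}\label{sec:rule}

Let $q=4q_f$. By Proposition \ref{prop:duality} there is a $(q/2)$-spread random member $S$ of $\cF$. Passing to a subset, we may assume that $S$ is always a minimal member. The set $S$ is independent of the offers, and the algorithm uses only its distribution. Note that
\begin{equation}\label{eq:size}
1\le\BBE|S|\le qN .
\end{equation}

If $q>1/256$, then Theorem \ref{thm:budget}(i) is immediate. We fix a minimal member of $\cF$ and buy its elements as they appear. This takes at most $N\le256qN$ purchases and \whp{} at most $2N\log\ell$ offers. So assume that $q\le1/256$, and set
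\begin{gather*}
d=\lceil24D\rceil,\qquad \Lambda=2^{d/4},\qquad p=1-(1-128q)^{2d},\qquad\lambda=-\log(1-p),\\
J=\Big\lfloor\frac{\log\ell}{\log\Lambda}\Big\rfloor+1,\qquad r=\min\Big\{\ell,\ \frac{qN}{\Lambda^2}\Big\}.
\end{gather*}
Since $\log\log\ell\le D\le\log\ell$, these parameters satisfy
\begin{equation}\label{eq:par}
\begin{gathered}
\Lambda\ge e^{4D}\ge\log^4\ell,\qquad \Lambda^J>\ell,\qquad J\le\frac{2\log\ell}{D}\le\log\ell,\\
q\le p\le\lambda,\qquad 256dq\le\lambda\le512dq .
\end{gathered}
\end{equation}

The algorithm works in \emph{passes}. Before a pass it fixes a \emph{demand} $a_x\in[0,p]$ for every $x\in X$, and marks each $x$ independently with probability $a_x/p$. It then looks at the next $Z$ offers, where $Z$ is Poisson with mean $\lambda N$. The \emph{output} of the pass is the set of marked elements that were offered, and the algorithm buys those of them which it does not yet own. Each element is offered independently with probability $1-e^{-\lambda}=p$. Hence the output contains each $x$ independently with probability $a_x$. A pass is \emph{full} if $a_x=p$ for all $x$.

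We need one more definition. Let $T$ be a random set with support $\cG$, and let $W$ be a set. The \emph{fragment} $\phi(T,W)$ is a smallest subset of $T$ whose union with $W$ contains a member of $\cG$. Ties are broken by a fixed rule.

\subsection{Step I}

Make a full pass, and call its output $W^0$. If $\BFP\big(|\phi(S,W^0)|\le r\mid W^0\big)<1/2$, then stop and fail. Otherwise, regard $W^0$ as fixed, and let $T$ have the distribution of $\phi(S,W^0)$ conditioned on having size at most $r$. Before this conditioning the fragment is $(q/2)$-spread, as it is a subset of $S$. The conditioning at most doubles probabilities, so $T$ is $q$-spread. Moreover, $T\cup W^0$ always belongs to $\cF$.

Call a subset of $X$ of size at most $r$ a \emph{position}. Let $\cA_0$ be the support of $T$, and for $j\ge0$ define
\begin{equation}\label{eq:positions}
\cA_{j+1}=\Big\{A\text{ a position}:\ \BFP\big(A\cup X_p\text{ contains a member of }\cA_j\big)\ge1-\frac1\Lambda\Big\}.
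\end{equation}

\subsection{Step II}

In this step the algorithm maintains a position $A$ and a set $W$, called the \emph{reserve}. It owns all elements of both. Initially $A=\emptyset$, and $W$ is the output of a second full pass. For $j=J^2,J^2-1,\dots,1$ it makes the following \emph{move}.
\begin{enumerate}
\item Choose $A'$ uniformly at random among all members of $\cA_{j-1}$ which are contained in $A\cup W$. If there are none, stop and fail.
\item If $j>1$, \emph{recycle} the reserve. That is, use one pass to replace $W$ by a set which has the distribution of $X_p$, conditioned on $W^0$ and on all positions chosen so far, including $A'$. The demands for this pass are given in Lemma \ref{lem:recycle}.
\item Replace $A$ by $A'$.
\end{enumerate}
If \ALG{} does not fail, then it ends with some $A\in\cA_0$, and so it owns the member $A\cup W^0$ of $\cF$.

\section{Proof Outline}\label{sec:outline}

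The proofs in \cite{FKNP,PP} expose a sequence of independent random sets, each of which shortens the typical fragment by a constant factor. The member of $\cF$ that is finally found is determined only at the very end. An on-line algorithm which follows these proofs must therefore keep every one of the random sets. We replace this scheme by one with two parts.

\subsection{Part 1: Committing to a small set}

We first show that a member of $\cA_0$ can be assembled from $J^2$ independent copies of $X_p$ even if, after seeing each copy, we must discard all but $r$ of our elements. In other words, $\emptyset\in\cA_{J^2}$.

We argue backwards from a complete set $T$, asking which of its elements we can afford to be missing. Not all elements are alike. Suppose that one element $z$ of $T$ determines the blocks from which many other elements must be taken. Then $z$ cannot be replaced without losing those elements, and so it has to be acquired before them. Fragments identify the elements which are easy to replace. We show that one more move allows $\Lambda$ times as many of these to be missing. After $J$ moves all of them may be missing, and the remaining set is smaller by a factor of $\Lambda$. Repeating this $J$ times leaves the empty set.

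\subsection{Part 2: Reusing one random set}

Buying a new copy of $X_p$ for each move would be too expensive. However, apart from the elements of $A'$ itself, a move reveals very little about the reserve. This is the reason for choosing $A'$ uniformly among all the options. An entropy argument then shows that the reserve can be made fresh again with far fewer than $pN$ purchases. So each move takes the time of one pass, but essentially only the two full passes have to be paid for. This gives a budget of order $\lambda N$ and a time of order $J^2\lambda N$, as required.

\section{Winning Positions}\label{sec:positions}

\subsection{Fragments}

The following lemma is the minimal fragment argument of Park and Pham \cite{PP}. A similar statement about expected sizes appears in \cite{MNSZ}. We include the proof of the form that we need.

\begin{LEMMA}\label{lem:fragment}
Let $T$ be a $q$-spread random subset of a finite set $Y$, where $q\le1/256$, and let $h\ge1$ be an integer. Let $W$ be an independent copy of $Y_\rho$, where $\rho=1-(1-128q)^h$. Then $\BBE|\phi(T,W)|\le2^{-h}\,\BBE|T|$.
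\end{LEMMA}

\begin{proof}
Let $\cG$ be the support of $T$, and first let $h=1$, so that $\rho=128q$. If $\emptyset\in\cG$, then the fragment is always empty. So assume that $|T|\ge1$ always. Among the members of $\cG$ which have size $|T|$ and lie in $T\cup W$, choose $T'$ with $|T'\setminus W|$ minimum, and let $A=T'\setminus W$. Then $A\subseteq T$ and $|\phi(T,W)|\le|A|$.

For every set $Z$ which contains a member of $\cG$ of size $k$, fix one such member $\chi_k(Z)$. Suppose that $|T|=k$, and put $Z=W\cup A$. Then $\chi_k(Z)\subseteq T\cup W$ and $\chi_k(Z)\setminus W\subseteq A$, so the minimality of $A$ gives $A\subseteq\chi_k(Z)$. Also $W=Z\setminus A$. Therefore
\begin{align*}
\BFP(|T|=k,\ |A|=m)&\le\sum_Z\ \sum_{I\subseteq\chi_k(Z),\,|I|=m}\BFP(W=Z\setminus I)\,\BFP(I\subseteq T)\\
&\le\sum_Z\BFP(W=Z)\binom km\Big(\frac q\rho\Big)^m\le2^k\,128^{-m}.
\end{align*}
The outcomes with $|A|>|T|/4$ thus contribute at most
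\[ \sum_{m\ge1}\sum_{k<4m}m\,2^k\,128^{-m}\le\sum_{m\ge1}m\,8^{-m}<\frac14 \]
to $\BBE|A|$. Hence $\BBE|A|\le\BBE|T|/4+1/4\le\BBE|T|/2$.

For general $h$, write $W=W_1\cup\dots\cup W_h$, where the $W_i$ are independent copies of $Y_{128q}$. Put $T_0=T$ and $T_i=\phi(T_{i-1},W_i)$, where the fragment is taken with respect to the distribution of $T_{i-1}$ conditioned on $W_1,\dots,W_{i-1}$. This distribution is $q$-spread, since $T_{i-1}\subseteq T$ and $T$ is independent of the $W_i$. The case $h=1$ gives $\BBE|T_i|\le\BBE|T_{i-1}|/2$. By induction on $i$, the set $T_i\cup W_1\cup\dots\cup W_i$ always contains a member of $\cG$. So $|\phi(T,W)|\le|T_h|$, and the lemma follows.
\end{proof}

\begin{CLAIM}\label{clm:stepone}
Step I fails with probability at most $2\Lambda^{-6}$.
\end{CLAIM}

\begin{proof}
By Lemma \ref{lem:fragment} with $h=2d$ and \eqref{eq:size}, we have $\BBE|\phi(S,W^0)|\le\Lambda^{-8}qN$. The fragment never has more than $\ell$ elements, so it has more than $r$ elements with probability at most $\Lambda^{-6}$. Now apply Markov's inequality to the conditional probability of this event given $W^0$.
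\end{proof}

\subsection{Removing the replaceable elements}

From now on we assume that Step I has succeeded and that $W^0$ is fixed. The next lemma is the main step of the proof.

\begin{LEMMA}\label{lem:remove}
Let $U$ be a $q$-spread random set which always belongs to $\cA_i$. Then there is a subset $H(U)\subseteq U$, depending only on $U$, which always belongs to $\cA_{i+J}$ and satisfies $\BBE|H(U)|\le\BBE|U|/\Lambda$.
\end{LEMMA}

\begin{proof}
For every $U$ in the support we construct sets $U=R_0(U)\supseteq R_1(U)\supseteq\dots\supseteq R_J(U)$ with the following two properties.
\begin{enumerate}[(a)]
\item If $B\subseteq R_j(U)$ and $|B|<\Lambda^j$, then $U\setminus B\in\cA_{i+j}$.
\item $\BBE|R_j(U)\setminus R_{j+1}(U)|\le\Lambda^{-2}\,\BBE|U|$ for $0\le j<J$.
\end{enumerate}
For $j=0$, property (a) only concerns $B=\emptyset$, and it holds by assumption. Suppose that $R_j$ has been constructed.

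We record $R_j(U)$ by labelling the elements of $U$. Let
\[ U^*=\big(R_j(U)\times\{1\}\big)\cup\big((U\setminus R_j(U))\times\{0\}\big)\subseteq X\times\{0,1\}. \]
The random set $U^*$ is $q$-spread. Indeed, it never contains both copies of an element, and it can contain a set $I$ only if $U$ contains the projection of $I$ to $X$. Let $W^*$ be an independent random subset of $X\times\{0,1\}$ containing each element independently with probability $1-(1-128q)^d$. Its projection $W$ to $X$ has the distribution of $X_p$. Let $\Phi\subseteq U$ be the projection of the fragment $\phi(U^*,W^*)$. By Lemma \ref{lem:fragment},
\[ \BBE|\Phi|\le2^{-d}\,\BBE|U|=\Lambda^{-4}\,\BBE|U|. \]
Define
\[ R_{j+1}(U)=\big\{x\in R_j(U):\ \BFP(x\in\Phi\mid U)\le\Lambda^{-2}\big\}. \]
Then $|R_j(U)\setminus R_{j+1}(U)|\le\Lambda^2\,\BBE\big[|\Phi|\,\big|\,U\big]$, which gives (b).

To verify (a) for $j+1$, fix $U$ and a set $B\subseteq R_{j+1}(U)$ with $|B|<\Lambda^{j+1}$. The expected size of $B\cap\Phi$ is less than $\Lambda^{j-1}$. So with probability at least $1-1/\Lambda$ we have $|B\cap\Phi|<\Lambda^j$. Suppose that this happens. By the definition of a fragment, there is a set $V$ in the support of $U$ whose labelled version satisfies $V^*\subseteq\phi(U^*,W^*)\cup W^*$. Let
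\[ B'=V\setminus\big((U\setminus B)\cup W\big), \]
and consider any $x\in B'$. Since $x\notin W$, the labelled copy of $x$ in $V^*$ belongs to $\phi(U^*,W^*)\subseteq U^*$. Thus $x\in\Phi$, and $x$ has the same label in $V^*$ as in $U^*$. Since $x\in U$ and $x\notin U\setminus B$, we also have $x\in B\subseteq R_j(U)$. So the common label is $1$, which means that $x\in R_j(V)$.

We have shown that $B'\subseteq R_j(V)$ and $|B'|\le|B\cap\Phi|<\Lambda^j$. By (a) for $j$, the set $V\setminus B'$ belongs to $\cA_{i+j}$, and it is contained in $(U\setminus B)\cup W$. This occurs with probability at least $1-1/\Lambda$, so \eqref{eq:positions} gives $U\setminus B\in\cA_{i+j+1}$. This completes the construction.

Finally, put $H(U)=U\setminus R_J(U)$. Since $|R_J(U)|\le r\le\ell<\Lambda^J$, property (a) gives $H(U)\in\cA_{i+J}$. By (b) and \eqref{eq:par}, we have $\BBE|H(U)|\le J\Lambda^{-2}\,\BBE|U|\le\BBE|U|/\Lambda$.
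\end{proof}

\begin{PROP}\label{prop:empty}
The empty set belongs to $\cA_{J^2}$.
\end{PROP}

\begin{proof}
The set $H(U)$ in Lemma \ref{lem:remove} is again $q$-spread. We may therefore apply the lemma $J$ times, starting with $U=T$ and $i=0$. We obtain a random set which always belongs to $\cA_{J^2}$ and has expected size at most $\ell\Lambda^{-J}<1$. With positive probability this set is empty.
\end{proof}

\section{Recycling the Reserve}\label{sec:recycle}

\subsection{Making a set fresh}

The next lemma is a one-sided version of Marton's coupling proof of the transportation-cost inequality \cite{Mar}. What matters here is that the coupling can be carried out within a single pass.

\begin{LEMMA}\label{lem:recycle}
Let $I\subseteq X$, and let $W$ be a random set containing $I$, with a known distribution. Suppose that
\[ \BFP(W\setminus I=V)\le e^\kappa\,\BFP\big((X\setminus I)_p=V\big)\qquad\text{for all }V\subseteq X\setminus I. \]
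An algorithm which owns $W$ can use one pass to obtain a set $W'$ of owned elements which has the distribution of $X_p$. The expected number of purchases is at most $\sqrt{2\kappa pN}$.
\end{LEMMA}

\begin{proof}
Write $X=\{x_1,\dots,x_N\}$, and let
\[ \theta_i=\BFP\big(x_i\in W\ \big|\ W\cap\{x_1,\dots,x_{i-1}\}\big). \]
The algorithm knows $W$, so it can compute all the $\theta_i$ before the pass. If $\theta_i<p$ and $x_i\notin W$, then it sets the demand for $x_i$ to be $(p-\theta_i)/(1-\theta_i)$, which is at most $p$. All other demands are zero. The set $W'$ is defined as follows.
\begin{itemize}
\item If $\theta_i<p$, then $x_i\in W'$ if $x_i$ lies in $W$ or in the output of the pass.
\item If $\theta_i\ge p$, then $x_i\in W'$ if $x_i$ lies in $W$ and a coin of bias $p/\theta_i$ comes up heads.
\end{itemize}
We may represent the output of the pass and the coins by variables $\xi_1,\dots,\xi_N$, one for each element, which are uniform in $[0,1]$ and independent of each other and of $W$. Condition on $W\cap\{x_1,\dots,x_{i-1}\}$ and $\xi_1,\dots,\xi_{i-1}$. This determines $W'\cap\{x_1,\dots,x_{i-1}\}$, and in both cases above the conditional probability that $x_i\in W'$ is exactly $p$. So $W'$ has the distribution of $X_p$.

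The expected size of the output is $\sum_i\BBE(p-\theta_i)_+$. Elements of $I$ have $\theta_i=1$ and do not contribute. Let
\[ f(\theta)=\theta\log\frac\theta p+(1-\theta)\log\frac{1-\theta}{1-p}. \]
We have $f\ge0$, $f(p)=f'(p)=0$, and $f''\ge1/p$ on $(0,p]$. Hence $f(\theta)\ge(p-\theta)_+^2/(2p)$. By the chain rule, $\sum_{x_i\notin I}\BBE f(\theta_i)$ is the relative entropy of $W\setminus I$ with respect to $(X\setminus I)_p$, which is at most $\kappa$. The Cauchy--Schwarz inequality now gives
\[ \sum_i\BBE(p-\theta_i)_+\le\Big(N\sum_i\BBE(p-\theta_i)_+^2\Big)^{1/2}\le\sqrt{2\kappa pN}. \qedhere \]
\end{proof}

\subsection{The cost of a move}

\begin{LEMMA}\label{lem:move}
Fix a position $A$ and an index $j$, and let $W$ have the distribution of $X_p$. Choose $A'$ uniformly among the members of $\cA_{j-1}$ contained in $A\cup W$, if there are any. Then, conditioned on any possible value of $A'$, the set $W$ satisfies the assumption of Lemma \ref{lem:recycle} with $I=A'\setminus A$ and
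\[ \kappa=\frac{2\log\Lambda+3}{\Lambda^2}\,pN. \]
\end{LEMMA}

\begin{proof}
For $V\subseteq X$, let $M(V)$ be the number of members of $\cA_{j-1}$ contained in $A\cup V$. Fix the value of $A'$, and put $Y=X\setminus I$. Given $W$, this value is chosen with probability $1/M(W)$ if $I\subseteq W$, and it is never chosen otherwise. By Bayes' formula, for $V\subseteq Y$ we have
\[ \frac{\BFP(W\setminus I=V\mid A')}{\BFP(Y_p=V)}=\frac{1/M(I\cup V)}{\BBE\big[1/M(I\cup Y_p)\big]}\le\BBE\,M(I\cup Y_p). \]
Here we used $M(I\cup V)\ge1$ in the numerator and Jensen's inequality in the denominator.

Let $z=\Lambda^{-2}$. A set of $y$ elements has at most $z^{-r}(1+z)^y$ subsets of size at most $r$. Since $|A\cup I|\le2r$, it follows that
\[ \BBE\,M(I\cup Y_p)\le z^{-r}(1+z)^{2r}(1+pz)^N\le\exp\big(2r\log\Lambda+2r+zpN\big). \]
As $r\le zqN\le zpN$, the exponent is at most $\kappa$.
\end{proof}

\subsection{Completing the analysis}

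\begin{proof}[Proof of Theorem \ref{thm:budget}(i)]
By Claim \ref{clm:stepone}, Step I \whp{} succeeds. We claim that at the start of the move with index $j$ we have $A\in\cA_j$, and that $W$ has the distribution of $X_p$, conditioned on $W^0$ and on all positions chosen so far. For the first move this follows from Proposition \ref{prop:empty}. If it holds for one move and that move does not fail, then it holds for the next one by Lemmas \ref{lem:move} and \ref{lem:recycle}, applied under this conditioning.

By \eqref{eq:positions}, each move fails with probability at most $1/\Lambda$. So Step II fails with probability at most $J^2/\Lambda\le1/\log^2\ell$.

The algorithm makes at most $J^2+1$ passes. By \eqref{eq:size} and \eqref{eq:par}, we have $\lambda N\ge D\ge\log\log\ell$. Thus, by Chernoff's inequality, the total number of offers is \whp{} at most
\[ 2(J^2+1)\lambda N=O\big(q_fN\log^2\ell/D\big), \]
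and the two full passes \whp{} buy at most $4\lambda N$ elements. The expected number of purchases in one recycling pass is at most
\[ \sqrt{2\kappa pN}=\frac{\sqrt{4\log\Lambda+6}}{\Lambda}\,pN\le\Lambda^{-3/4}\,pN. \]
The expected number in all recycling passes together is therefore at most $J^2\Lambda^{-3/4}pN\le pN/\log\ell$. By Markov's inequality, \whp{} they buy at most $pN$ elements. Altogether \ALG{} \whp{} buys at most $5\lambda N=O(Dq_fN)$ elements. Stopping it if it is about to exceed either bound gives the required strategy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take the $(t,b)$-strategy of Theorem \ref{thm:budget}(i) with
\[ D=\max\big\{\log\ell/\sqrt K,\ \log\log\ell\big\}. \]
In each round of the Achlioptas process, show the $K$ offered elements to the strategy one at a time. If it buys one, then keep that element and ignore the rest of the round. If it buys none, then keep an arbitrary element. Whether an element is shown depends only on what happened before it, so the elements shown are independent and uniform.

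Every round except the last one uses up either one purchase or $K$ offers. Hence the number of rounds is at most $b+t/K+1$. Since $\log^2\ell/(DK)\le D$, this is $O(Dq_fN)$.
\end{proof}

\section{A Property that is Hard to Build}\label{sec:lower}

In this section $X$ is the edge set of $K_n$, and $k=\lceil\sqrt n\rceil$. Both lower bounds follow from the next proposition.

\begin{PROP}\label{prop:lower}
Let $\log\log n\le D\le(\log n)/250$. There is a monotone graph property $\cP$ with $q_f(\cP)\le1/k$ such that the following holds for every $1\le K\le n$. Suppose that an on-line algorithm is offered $K$ independent random edges in each round, and that it buys at most one edge per round and at most $DN/k$ edges in total. Then the probability that it reaches $\cP$ within
\[ \tau=10^{-5}\,\frac Nk\cdot\frac{\log^2n}{DK} \]
rounds is at most $e^{-n}$.
\end{PROP}

The standard example which needs the logarithm in the Kahn--Kalai bound asks for one element from each of many disjoint blocks. We use about $\log n/D$ levels of this example, in which the blocks of each level are determined by all the choices made on earlier levels. An algorithm with a small budget cannot prepare for a level before it knows the blocks. It must then wait for these blocks to be hit, once for each level.

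\subsection{The construction}

Set
\[ m=\lceil e^{10D}\rceil,\qquad h=\Big\lfloor\frac{\log n}{10\log m}\Big\rfloor,\qquad r_i=m^i\lceil n^{1.2}\rceil\ \ (1\le i\le h),\qquad\alpha=e^{-7D}. \]
Since $\log m\le11D$ and $D\le(\log n)/250$, we have
\begin{equation}\label{eq:lowpar}
\frac{\log n}{220D}\le h\le\log n,\qquad n^{1.2}\le r_i\le2n^{1.3},\qquad\frac{\alpha r_i}{4}-1\ge n^{1.16}.
\end{equation}
Choose disjoint sets of edges $X_1,\dots,X_h$, called \emph{levels}, where $X_i$ is a union of $r_i$ disjoint \emph{rows} of $w_i=\lfloor N/(hr_i)\rfloor$ edges each. Note that $w_i\ge n^{0.6}$.

We define \emph{prefixes} recursively. The empty set is the only prefix of length $0$. For each prefix $\sigma$ of length $i-1<h$, choose a subset of $k$ edges in every row of $X_i$. These $r_i$ subsets are the \emph{blocks of $\sigma$}. A prefix of length $i$ is obtained from such a $\sigma$ by adding one edge from each of its blocks. Let $\cG$ be the family of prefixes of length $h$, and let $\cP$ be the property of containing an isomorphic copy of a member of $\cG$.

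Generate a member of $\cG$ row by row, in order of level, each time choosing a uniform edge of the current block. Any given edge of a row is chosen with conditional probability at most $1/k$. So this random member is $(1/k)$-spread, and $q_f(\cP)\le1/k$.

It remains to specify the blocks. Say that a graph $O$ is \emph{light on level $i$} if $|O\cap X_i|\le2DN/(kh)$. Say that $O$ \emph{prepares} a prefix $\sigma$ of length $i-1$ if fewer than $\alpha r_i/4$ blocks of $\sigma$ are disjoint from $O$.

\begin{CLAIM}\label{clm:blocks}
The blocks can be chosen so that for every $i$, every graph which is light on level $i$ prepares fewer than $n^2$ prefixes of length $i-1$.
\end{CLAIM}

\begin{proof}
Choose all blocks independently and uniformly at random, level by level. Fix $i$, the blocks on the earlier levels, and a graph $O$ which is light on level $i$. The average number of edges of $O$ in a row of $X_i$ is at most $2D(w_i+1)/k\le5Dw_i/(2k)$. So at least half of the rows contain at most $5Dw_i/k$ edges of $O$. A random block in such a row is disjoint from $O$ with probability at least
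\[ \Big(1-\frac{5Dw_i}{k(w_i-k)}\Big)^k\ge\Big(1-\frac{6D}k\Big)^k\ge\alpha. \]
By Chernoff's inequality, $O$ prepares a given prefix of length $i-1$ with probability at most $e^{-\alpha r_i/16}$. These events are independent for different prefixes.

Since $\log n\le e^D$ and $m\ge e^{10D}$, the number of prefixes of length $i-1$ is
\[ k^{r_1+\dots+r_{i-1}}\le\exp\big(2r_i\log n/m\big)\le e^{\alpha r_i/32}. \]
Hence $O$ prepares at least $n^2$ of them with probability at most $(e^{-\alpha r_i/32})^{n^2}\le e^{-n^2}$. There are at most $h2^N<e^{n^2}$ choices for $i$ and $O$, so the claim follows from the union bound.
\end{proof}

\subsection{Waiting for the levels one by one}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix blocks as in Claim \ref{clm:blocks}, and fix the algorithm. Let $O_s$ be the graph it owns after round $s$, and let $O$ be the graph it owns after the first $\tau$ rounds. For convenience we let the offers continue after that, with no further purchases. Put
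\[ u=n^{1.05},\qquad\Delta=\frac{N\log n}{40k},\qquad g=\lfloor\Delta/K\rfloor\ge\frac\Delta{2K}. \]
We will show that $O$ contains a member of $\cG$ with probability at most $2hn^2e^{-u}$. The same bound then holds for each of the $n!$ relabellings of $\cG$, by symmetry. Since $n!\cdot2hn^2e^{-u}\le e^{-n}$, this proves the proposition.

For each level $i$, list the prefixes of length $i-1$ in the order in which they become prepared, for as long as the owned graph is light on level $i$. Break ties by a fixed rule. A prepared prefix stays prepared, so by Claim \ref{clm:blocks} the list has fewer than $n^2$ entries. The round $s$ in which a given place in the list is filled is a stopping time, and the prefix $\sigma$ in that place is known after round $s$. The empty graph prepares no prefix, and one purchase meets at most one block of $\sigma$. So by \eqref{eq:lowpar}, at least $n^{1.16}$ blocks of $\sigma$ are disjoint from $O_s$.

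Call this entry of the list \emph{lucky} if one of the following happens.
\begin{enumerate}[(1)]
\item We have $|\sigma\setminus O_s|>u$, and yet $\sigma\subseteq O$.
\item At most $u$ blocks of $\sigma$ are disjoint from $O_{s+g}$.
\end{enumerate}
Condition on everything up to round $s$. For (1) to happen, more than $u$ specified edges must all appear among at most $K\tau$ further offers. Since $K\tau/N\le1/e$, this has probability at most $e^{-u}$.

For (2), note that the next $g$ rounds contain at most $\Delta$ offers. Suppose that we had instead a Poisson number of offers with mean $2\Delta$. Then each block would receive no offer with probability $e^{-2\Delta k/N}=n^{-1/20}$, independently of the other blocks. Of the blocks disjoint from $O_s$, the number receiving no offer would be binomial with mean at least $n^{1.11}$. It would be at most $u$ with probability at most $\exp(-n^{1.11}/8)$. The Poisson variable is at least $\Delta$ with probability at least $1/2$, so (2) has probability at most $2\exp(-n^{1.11}/8)\le e^{-u}$.

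Thus the probability that some entry of some list is lucky is at most $2hn^2e^{-u}$. Assume that no entry is lucky, and suppose for a contradiction that $O$ contains a member $\sigma_h$ of $\cG$. Let $\sigma_i=\sigma_h\cap(X_1\cup\dots\cup X_i)$, which is a prefix of length $i$. Let $t_i$ be the smallest $s\ge0$ with $|\sigma_i\setminus O_s|\le u$. Then $0=t_0\le t_1\le\dots\le t_h\le\tau$.

Since $|O|\le DN/k$, the graph $O$ is light on at least $h/2$ levels. Let $i$ be one of them. The graph $O$ meets every block of $\sigma_{i-1}$, so $\sigma_{i-1}$ enters the list of level $i$ in some round $s$. As (1) does not happen, we have $t_{i-1}\le s$. As (2) does not happen and $\sigma_i$ has an edge in every block of $\sigma_{i-1}$, we have $t_i>s+g$. Hence $t_i-t_{i-1}>g$. Summing over these levels and using \eqref{eq:lowpar}, we get
\[ t_h\ge\frac{hg}2\ge\frac{h\Delta}{4K}\ge\frac1{35200}\cdot\frac Nk\cdot\frac{\log^2n}{DK}>\tau, \]
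a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:lower} and \ref{thm:budget}(ii)]
Since $q_f(\cP)\le1/k$, Theorem \ref{thm:budget}(ii) follows from the case $K=1$ of Proposition \ref{prop:lower}. For Theorem \ref{thm:lower}, apply the proposition with
\[ D=\max\Big\{\frac{\log n}{250\sqrt K},\ \log\log n\Big\}. \]
The assumption on $K$ gives $D\le\log n/\sqrt K$. Therefore the number $10^{-5}(N/k)\log n/\sqrt K$ is at most $\tau$, and it is also at most $DN/k$. In this many rounds the Achlioptas process keeps at most $DN/k$ edges, so it reaches $\cP$ with probability at most $e^{-n}$.
\end{proof}

\section{Going back to the original process}\label{sec:original}

In the random graph process, and in the budget process as defined in \cite{FKM}, an element which has been rejected is never offered again. The algorithm \ALG{} may well want an element which it rejected in an earlier pass, so this difference needs some care.

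\begin{THM}
Theorem \ref{thm:budget} also holds when the elements of $X$ are offered in a uniformly random order without repetition.
\end{THM}

\begin{proof}
For part (ii), note that skipping the repeated edges in a sequence of independent offers produces the process without repetitions. Here $t=o(N)$, so $2t$ independent offers \whp{} contain $t$ distinct edges. Thus a successful $(t,b)$-strategy without repetitions would give a successful $(2t,b)$-strategy with repetitions, and it suffices to halve $c$.

For part (i), let $s=J^2+1$ be the maximum number of passes. If $q>1/256$ or $sp>1$, then $N=O(q_fN\log^2\ell/D)$. In this case we can watch the whole process and buy a smallest member of $\cF$, which has at most $qN$ elements by \eqref{eq:size}. So assume that $q\le1/256$ and $sp\le1$.

Sample $N$ independent uniform numbers in $[0,1]$, and attach them in increasing order to the successive offers. In this way the elements of $X$ receive independent uniform arrival times. The $j$-th pass will use the offers whose times lie in $I_j=((j-1)p,jp]$. By Chernoff's inequality, \whp{} at most $2s\lambda N$ offers are used in total. It remains to produce in each pass an output with the correct distribution, given the demands $a_x\le p$.

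If $x$ is already owned, put it in the output with probability $a_x$. If not, buy it and put it in the output provided that its time lies in $I_j$ and a coin of bias $\beta_{x,j}$ comes up heads, where
\[ \beta_{x,j}=\frac{a_x}{p}\Big(1-p\sum_{i<j}\beta_{x,i}\Big)\in[0,1]. \]
The decisions of \ALG{} depend on the arrival times only through the outputs of the passes. Condition on the earlier outputs and on the random choices made by \ALG{} between passes. For an element $x$ which is not owned, this tells us only that there was no $i<j$ for which its time was in $I_i$ and its $i$-th coin came up heads. That event has probability $1-p\sum_{i<j}\beta_{x,i}$, and it involves only the time and the coins of $x$. So these elements remain independent, and each of them enters the output with probability
\[ \frac{p\,\beta_{x,j}}{1-p\sum_{i<j}\beta_{x,i}}=a_x. \]
The outputs therefore have the same joint distribution as before, and the rest of the analysis is unchanged.
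\end{proof}

\section{Concluding Remarks}

We have determined, up to a constant factor, the worst-case building time of an increasing family in terms of $q_f$ and $\ell$, for all $K\le(\log\ell/\log\log\ell)^2$. The comparison is with the Kahn--Kalai bound, and not with the actual threshold of a given family, which may be smaller. The algorithm \ALG{} is explicit, but we make no claim about its running time.

For larger $K$ our bounds do not match. Theorem \ref{thm:upper} gives $O(q_fN\log\log\ell)$ rounds. The double logarithm comes from Lemma \ref{lem:remove}, where the losses in $J$ successive steps are added up, and from the cost of $J^2$ recycling passes. In the other direction, Proposition \ref{prop:lower} with $D=\log\log n$ shows that $o(\log^2n/\log\log n)$ choices do not always suffice to finish in $O(q_fN)$ rounds. For Hamilton cycles, $\log n$ choices do suffice.

The results of \cite{LSV,BFKLS,AB} say that for Hamilton cycles nothing is lost by orienting or colouring the edges on-line. For general graph properties this is false. Let $s\le\log n$, and let $\cP$ be the property used in the proof of Theorem \ref{thm:lower} for $K=s$. Suppose that we colour $t=10^{-5}\sqrt s\,(N/k)\log n$ random edges on-line with $s$ colours. Some colour is used at most $t/s\le DN/k$ times. Proposition \ref{prop:lower} with one offer per round, applied to each colour, shows that \whp{} not all colour classes have $\cP$.

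Off-line, however, $O((N/k)\log n)$ random edges \whp{} contain $s$ edge-disjoint members of $\cG$. To see this, take a binomial random graph of density $C\log n/k$ and expose it level by level. The blocks of the $s$ current prefixes depend only on the earlier levels, so \whp{} each of them contains at least $s$ edges, and the prefixes can be extended disjointly. Thus colouring on-line can cost a factor of order $\sqrt s$. It would be interesting to know whether $O(\sqrt s\,q_fN\log\ell)$ elements can always be coloured on-line so that all $s\le\log\ell$ colour classes belong to $\cF$.

\end{document}
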